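\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Multi-Winner Elections: Justified Representation with Optimal RAT-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how close an approval-based committee mechanism with \emph{Justified Representation} (JR) can come to strategyproofness.
The measure is the \emph{RAT-Degree}, the least number of other ballots that a voter has to see in order to have a misreport that can help her and cannot hurt her.
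With $n$ voters, strategyproof mechanisms have degree $n$ and all others have degree at most $n-1$.
Ai and Tao (2026) obtained JR with degree at least $n-5$ by a finite search, at least $n-7$ in polynomial time, and at least $n-1$ when voters carry hidden identifiers of unbounded length.

We construct an anonymous polynomial-time JR mechanism with RAT-Degree at least $n-1$ that uses no identifiers.
It works for every number of voters and every committee size, provided that there are at least $64$ candidates.
When the committee size $k\ge2$ divides $n$ and is less than the number of candidates, the bound is optimal, and the mechanism also satisfies the stronger axiom PJR+.
Together with the bounded-candidate mechanism of Ai and Tao, this gives degree at least $n-5$ in polynomial time for all parameters, which answers the main question they left about their constructions.
\end{abstract}

\section{Introduction}

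In an approval-based multiwinner election, each of $n$ voters names the candidates she approves, and $k$ of the $m$ candidates are elected~\cite{LS23}.
A basic fairness requirement is \emph{Justified Representation} (JR), due to Aziz et al.~\cite{ABC17}: among any $n/k$ voters who agree on a candidate, somebody must approve a winner.

This requirement conflicts with truthful voting.
Peters~\cite{Pet18} showed that proportionality, strategyproofness, and weak efficiency are incompatible when $k\ge3$, $k$ divides $n$, and $m>k$.
For JR, Ai and Tao~\cite{AT26} removed the efficiency assumption and allowed randomization.

A manipulation may, however, depend on detailed knowledge of the other ballots.
The \emph{RAT-Degree} of Hartman, Segal-Halevi, and Tao~\cite{HST25}, named after \emph{Risk-Avoiding Truthfulness}, counts the ballots that a voter has to know before she can manipulate without risk.
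In these terms, the impossibility theorem says that JR limits the RAT-Degree to $n-1$.
Ai and Tao showed that the standard proportional rules are far below this limit.
They also built JR mechanisms with degree at least $n-5$ and, in polynomial time, at least $n-7$.
They reached $n-1$ only in a richer model, in which an unknown voter has a hidden identifier that can encode an arbitrary amount of information.
They asked whether $n-5$ is possible in polynomial time, what the best additive constant is, and what can be achieved with public identifiers.

\subsection{Our Results}

For every $n\ge1$, $m\ge64$, and $2\le k<m$, we give an anonymous polynomial-time JR mechanism with RAT-Degree at least $n-1$ (Theorem~\ref{thm:main}).
Thus, a single unknown ballot already rules out every safe and profitable misreport.
It follows that the best RAT-Degree compatible with JR is $n$ when a strategyproof JR mechanism exists, and $n-1$ otherwise.
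Since the mechanism reads only the ballots, its guarantee is unaffected by public identifiers.

When $k$ divides $n$, the optimum is exactly $n-1$, and our mechanism attains it while satisfying PJR+ (Corollary~\ref{cor:optimal}).
For $k\ge3$, the upper bound is the theorem of Ai and Tao.
For $k=2$, we supply a short argument (Proposition~\ref{prop:two}).
We do not obtain $n-1$ for $m<64$.
In that range, the known bound $n-5$ is available in polynomial time, so $n-5$ is now available in polynomial time for all parameters (Corollary~\ref{cor:all}).

The proof shows that every profitable misreport causes a loss for some ballot of the unknown voter.
That ballot has only $m$ bits, which is in general too few to name both the truthful and the manipulated outcome.
It also creates representation claims of its own.
Two ideas overcome these obstacles.
First, we let one elected candidate be underfunded, so that a single suitable approval absorbs the unknown voter's claim, whatever else she approves (Lemma~\ref{lem:chain}).
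Second, although changing one ballot can change many greedy decisions, one forced decision in each run makes the truthful and the manipulated runs identical (Lemma~\ref{lem:align}).
As a result, the unknown ballot needs to steer only $O(\log m)$ bits in each run.

\subsection{Related Work}

Our construction follows the plan of Ai and Tao~\cite{AT26}: find two committees that exhibit a loss, and let the unknown information select them through a hash of the profile.
We also take from them the notion of a fundable set and the device of reading a witness from a ballot.
Lemma~\ref{lem:transfer}(i) is a counterpart of their Lemma~5.7.
Lemma~\ref{lem:basic} collects standard facts from matching theory~\cite{Ore55,DM58}.

Risk-avoiding manipulation was studied in cake cutting by Bu, Song, and Tao~\cite{BST23}.
Sinay and Gonen~\cite{SG26} bound the information needed for safe free-riding under Proportional Approval Voting, and they obtain more robust Thiele rules by relaxing JR.
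Peters~\cite{Pet18} also has an impossibility theorem for $k=2$, even $n$, and $m\ge4$.
We include Proposition~\ref{prop:two} because we need a version without weak efficiency.

\section{Preliminaries}

There are $n$ voters and a set $C=\{c_1,\ldots,c_m\}$ of candidates, ordered by index.
A ballot is any subset of $C$, and a profile $\calA=(A_1,\ldots,A_n)$ has one ballot per voter.
A committee is a set of exactly $k$ candidates, and a mechanism maps each profile to one committee.
It is \emph{anonymous} if the output depends only on the multiset of ballots.
A voter with true ballot $T$ has utility $u_T(W)=|W\cap T|$.
A mechanism is \emph{strategyproof} if no voter can ever raise her utility by misreporting.
We assume $2\le k<m$, since approval voting is strategyproof and satisfies JR for $k\in\{1,m\}$.

For a collection $D$ of ballots, $D+T$ denotes $D$ with the ballot $T$ added.
In particular, $D+C$ has an additional voter who approves everyone.
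For a set $S$ and a candidate $c$, we write $S+c$ and $S-c$ for $S\cup\{c\}$ and $S\setminus\{c\}$.
The symbol $\sd$ denotes symmetric difference.

\begin{definition}
An \emph{$\ell$-violation} of a committee $W$ is a group of at least $\ell n/k$ voters who all approve some candidate outside $W$ and whose ballots together contain fewer than $\ell$ members of $W$.
The committee satisfies \emph{JR}~\cite{ABC17} if it has no $1$-violation.
It satisfies \emph{PJR+}~\cite{BP23} if it has no $\ell$-violation for any integer $\ell\ge1$.
A mechanism satisfies an axiom if all its outputs do.
\end{definition}

\begin{definition}[\cite{HST25}]
Fix a mechanism $\mu$, a voter with true ballot $T$, and the ballots of a set $K$ of other voters.
A \emph{completion} assigns ballots to the remaining voters.
A report $R\ne T$ is \emph{safe} if no completion makes it worse for her than $T$, and \emph{profitable} if some completion makes it better.
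The \emph{RAT-Degree} $\rd(\mu)$ is the least $|K|$ that admits a safe and profitable report, and is $n$ if there is none.
\end{definition}

Taking $|K|=n-1$ shows that $\rd(\mu)=n$ exactly when $\mu$ is strategyproof.
We use the following results only in the two corollaries at the end of Sect.~\ref{sec:main}.

\begin{theorem}[{Ai and Tao~\cite[Corollaries~3.3 and~5.19]{AT26}}]\label{thm:AT}
\leavevmode
\begin{enumerate}
\item[(i)] If $3\le k<m$ and $k$ divides $n$, no JR mechanism is strategyproof.
\item[(ii)] For every fixed $m_0$, there is an anonymous polynomial-time JR mechanism with RAT-Degree at least $n-5$ for elections with $m\le m_0$.
\end{enumerate}
\end{theorem}

\section{JR and Strategyproofness with Two Seats}

We first extend Theorem~\ref{thm:AT}(i) to $k=2$.
A strategyproof mechanism would give each triple of candidates a cyclic orientation, and we find four candidates on which these orientations conflict.

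\begin{proposition}\label{prop:two}
If $k=2$, $n$ is even, and $m\ge9$, no JR mechanism is strategyproof.
\end{proposition}
\begin{proof}
Suppose otherwise, and let $\varphi(A,A')$ be the outcome when the first half of the voters report $A$ and the second half report $A'$.
By JR, it meets both ballots if they are nonempty.
Changing the ballots of one half one at a time shows that $\varphi$ is strategyproof as a two-voter rule.

For distinct candidates $a,b,c$, omitting set braces, write $[a,b,c]$ if $\varphi(b,ac)=bc$, and $\langle a,b,c\rangle$ if $\varphi(ac,b)=bc$.
Exactly one of $[a,b,c]$ and $[c,b,a]$ holds, and the same is true for angle brackets.
Strategyproofness gives
\begin{equation}\label{eq:two}
[a,b,c]\ \Longrightarrow\ \varphi(bc,ac)=bc,
\qquad
\langle b,a,c\rangle\ \Longrightarrow\ \varphi(bc,ac)=ac.
\end{equation}
The twelve statements about a fixed triple thus form six incompatible pairs.
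Six of the statements hold, so exactly one holds in each pair.
Consequently,
\[
[a,b,c]\iff\neg\langle b,a,c\rangle\iff\langle c,a,b\rangle\iff\neg[a,c,b]\iff[b,c,a].
\]
Hence, the two relations coincide and are invariant under rotation.

Call $(a,b,c,d)$ cyclic if $[a,b,c]$, $[b,c,d]$, $[c,d,a]$, and $[d,a,b]$ all hold.
To find such a quadruple, fix a candidate $v$ and define a tournament on the others by $x\to y$ if $[v,x,y]$.
A tournament on at least eight vertices has a transitive subtournament $x_1\to x_2\to x_3\to x_4$.
If $[x_i,x_j,x_l]$ holds for some $i<j<l$, then $(v,x_i,x_j,x_l)$ is cyclic.
Otherwise, $(x_4,x_3,x_2,x_1)$ is cyclic.

For a cyclic quadruple, write $\varphi(bd,ac)=xy$, where $\{x,x'\}=\{b,d\}$ and $\{y,y'\}=\{a,c\}$.
Strategyproofness gives $\varphi(xy,ac)=\varphi(bd,xy)=xy$.
By~\eqref{eq:two}, both $\langle x,y',y\rangle$ and $[y,x',x]$ fail, so $[y',x,y]$ and $\langle x',y,x\rangle$ hold.
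The former forces $xy\in\{bc,da\}$ and the latter forces $xy\in\{cd,ab\}$, a contradiction.
\end{proof}

\section{A JR Mechanism with RAT-Degree at Least \texorpdfstring{$n-1$}{n-1}}\label{sec:main}

Section~\ref{sec:admissible} defines the committees that the mechanism may select, and Sect.~\ref{sec:avoid} studies which candidates they can omit.
Section~\ref{sec:controls} gives polynomially many selection procedures.
Section~\ref{sec:mechanism} chooses among them by hashing the profile.

Throughout, $q=\lceil n/k\rceil$.
This quota stays fixed when we consider fewer than $n$ ballots.

\subsection{Admissible Committees}\label{sec:admissible}

For a collection $\calA$ of ballots and $B\subseteq C$, let $\supp_{\calA}(B)$ be the set of voters who approve a member of $B$.

\begin{definition}
The \emph{deficit} of $S\subseteq C$ at $\calA$ is
\[
d_{\calA}(S)=\max_{B\subseteq S}e_{\calA}(B),
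\qquad\text{where}\quad e_{\calA}(B)=q|B|-|\supp_{\calA}(B)|.
\]
The set $S$ is \emph{fundable} if $d_{\calA}(S)=0$, and \emph{almost fundable} if it has a fundable subset of size at least $|S|-1$.
It \emph{blocks} a candidate $c\notin S$ if $d_{\calA}(S+c)>d_{\calA}(S)$.
\end{definition}

By the deficiency form of Hall's theorem~\cite{Ore55}, a maximum matching between the voters and $q$ copies of each member of $S$, along approvals, has size $q|S|-d_{\calA}(S)$.
Deficits are therefore computable in polynomial time.
Being fundable or almost fundable is preserved by taking subsets and by adding ballots or approvals.
Since $n\le qk$, a fundable set has at most $k$ members when there are $n$ ballots, and at most $k-1$ when there are fewer.

The function $e_{\calA}$ is supermodular, so its maximizers among the subsets of $S$ are closed under intersection.
Let $B_{\calA}(S)$ be the smallest maximizer.
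It is empty exactly when $S$ is fundable.

\begin{lemma}\label{lem:basic}
The following hold for every collection $\calA$, set $S$, and ballot $T$.
\begin{enumerate}
\item[(i)] A member $c$ of $S$ lies in $B_{\calA}(S)$ if and only if $S-c$ blocks $c$.
\item[(ii)] If $S\subseteq S'$, then $B_{\calA}(S)\subseteq B_{\calA}(S')$. In particular, if $S$ blocks $c\notin S'$, then so does $S'$.
\item[(iii)] If $T$ meets $B_{\calA}(S)$, then $d_{\calA+T}(S)=d_{\calA}(S)-1$ and $B_{\calA+T}(S)\subseteq B_{\calA}(S)$. Otherwise, $d_{\calA+T}(S)=d_{\calA}(S)$ and $B_{\calA+T}(S)=B_{\calA}(S)$.
\item[(iv)] If $S$ blocks $c$ at $\calA+T$, then it blocks $c$ at $\calA$. The converse holds if $T$ meets $B_{\calA}(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=B_{\calA}(S)$.
Both conditions in (i) say that every maximizer contains $c$.
For (ii), put $B'=B_{\calA}(S')$.
Then
\[
e_{\calA}(B\cap B')\ge e_{\calA}(B)+e_{\calA}(B')-e_{\calA}(B\cup B')\ge e_{\calA}(B),
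\]
so $B\subseteq B'$.
The statement about blocking follows from (i).

Adding $T$ lowers $e_{\calA}$ by one on the sets that meet $T$ and leaves its other values unchanged.
If $T$ meets $B$, every old maximizer loses one, and $B$ remains a maximizer because the values are integers.
If $T$ misses $B$, then $B$ keeps its value and every new maximizer is an old one.
This proves (iii).

The first part of (iv) follows from (i) and (iii) applied to $S+c$.
For the converse, we have $d_{\calA+T}(S+c)\ge d_{\calA}(S+c)-1>d_{\calA}(S)-1=d_{\calA+T}(S)$.
\end{proof}

Part (iv) is the reason for allowing an underfunded candidate.
A voter who approves a member of $B_{\calA}(S)$ cannot unblock any candidate, regardless of her other approvals.

\begin{definition}
A \emph{certificate} at a profile $\calA$ is an almost fundable set that blocks every candidate outside it.
A committee is \emph{admissible} if it contains a certificate.
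\end{definition}

\begin{lemma}\label{lem:jr}
Every admissible committee satisfies JR. If $k$ divides $n$, it satisfies PJR+.
\end{lemma}
\begin{proof}
Let $S\subseteq W$ be a certificate.
Suppose that at least $\ell q$ voters approve some $c\notin W$, and that the set $Y$ of members of $S$ approved by any of them has size less than $\ell$.
For each $B\subseteq S$, these voters belong to $\supp_{\calA}(B+c)$ and not to $\supp_{\calA}(B\setminus Y)$.
Hence,
\[
e_{\calA}(B+c)\le e_{\calA}(B\setminus Y)+q(|Y|+1)-\ell q\le d_{\calA}(S),
\]
and $S$ does not block $c$, a contradiction.
A $1$-violation has at least $q$ voters.
If $k$ divides $n$, an $\ell$-violation has at least $\ell q$ voters.
\end{proof}

To \emph{saturate} a set $S$ at $\calA$, go through $C\setminus S$ in order and add each candidate that the current set does not block.

\begin{lemma}\label{lem:saturate}
The saturation $S^*$ of $S$ has the same deficit as $S$, blocks every candidate outside $S^*$, and contains no candidate blocked by $S$.
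If $P\subseteq S$ is fundable, so is $P\cup(S^*\setminus S)$.
In particular, saturating an almost fundable set at a profile gives a certificate.
\end{lemma}
\begin{proof}
Adding an unblocked candidate preserves the deficit.
By Lemma~\ref{lem:basic}(ii), a blocked candidate stays blocked as the set grows, and an added candidate is not blocked by any subset of the current set.
\end{proof}

The \emph{default committee} is obtained by saturating $\varnothing$ and filling the remaining seats in candidate order.
It is admissible.

\subsection{Avoidable Candidates}\label{sec:avoid}

\begin{definition}
A candidate is \emph{avoidable} at a profile if some almost fundable set blocks it.
Such a set is a \emph{witness} for the candidate.
\end{definition}

Every candidate outside an admissible committee is avoidable.
The converse also holds.

\begin{lemma}\label{lem:extend}
Given a witness for $x$, one can compute an admissible committee without $x$ in polynomial time.
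\end{lemma}
\begin{proof}
Saturate the witness to obtain a certificate $S$ without $x$.
If $|S|\le k$, fill the remaining seats with the first candidates outside $S+x$, which is possible because $m>k$.
Otherwise, $S$ has size $k+1$ and a fundable subset of size $k$.
Take the first such subset.
It is a certificate, since no fundable set is larger.
\end{proof}

The next lemma lets us assume that the unknown voter approves everyone.

\begin{lemma}\label{lem:full}
Let $E$ consist of $n-1$ ballots.
If $x$ is avoidable at $E+U$ for some ballot $U$, then it is avoidable at $E+C$.
\end{lemma}
\begin{proof}
A witness $S$ at $E+U$ is almost fundable at $E+C$ and blocks $x$ at $E$.
If $B_E(S)\ne\varnothing$, it also blocks $x$ at $E+C$ by Lemma~\ref{lem:basic}(iv).
Otherwise, saturate $S$ at $E$ to obtain a fundable set $S^*$ without $x$.
Since $|S^*|\le k-1\le m-2$, there is a candidate $z\notin S^*+x$.
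The set $S^*+z$ is almost fundable and blocks $x$ at $E$, and $z\in B_E(S^*+z)$.
By Lemma~\ref{lem:basic}(iv), it is a witness at $E+C$.
\end{proof}

A misreport could never be punished if it guaranteed the election of all of $T$, or if truth guaranteed the election of all of $C\setminus T$.
We show that each of these guarantees carries over to the other report, so that no gain is possible in these cases.

\begin{lemma}\label{lem:transfer}
Let $E$ consist of $n-1$ ballots, and let $T,R$ be ballots.
\begin{enumerate}
\item[(i)] If some member of $T$ is avoidable at $E+T$, then some member of $T$ is avoidable at $E+R$.
\item[(ii)] If some member of $C\setminus T$ is avoidable at $E+R$, then some member of $C\setminus T$ is avoidable at $E+T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic} throughout.
In particular, a set of deficit at most one is almost fundable.
Moreover, for any ballot $U$,
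\begin{equation}\label{eq:missed}
\begin{gathered}
\text{if $S$ is almost fundable at $E+U$ and $U$ misses $B_E(S)$,}\\
\text{then every $a\in B_E(S)$ is avoidable at $E+U$.}
\end{gathered}
\end{equation}
Indeed, $B_{E+U}(S)=B_E(S)$, so $S-a$ is a witness.

\emph{(i)} Let $S$ be a witness for $x\in T$ at $E+T$, and let $P\subseteq S$ be fundable at $E+T$ with $|S\setminus P|\le1$.
If $P$ is not fundable at $E+R$, then $d_E(P)=1$, and $B_E(P)$ meets $T$ but misses $R$.
Applying~\eqref{eq:missed} to $P$ and $R$ proves the claim.

Otherwise, $S$ is almost fundable at $E+R$, and we may assume that it does not block $x$ there.
Since $S$ blocks $x$ at $E$, the ballot $R$ misses $B_E(S)$.
Also, $x\in T\cap B_E(S+x)$.
Therefore,
\[
d_{E+T}(S)<d_{E+T}(S+x)=d_E(S+x)-1\le d_{E+R}(S+x)=d_{E+R}(S)=d_E(S).
\]
Thus, $T$ meets $B_E(S)$, and we apply~\eqref{eq:missed} to $S$ and $R$.

\emph{(ii)} Let $S$ be a witness for $y\notin T$ at $E+R$, and let $P\subseteq S$ be fundable at $E+R$ with $|S\setminus P|\le1$.
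If $P$ is not fundable at $E+T$, then $d_E(P)=1$, and $B_E(P)$ is a nonempty subset of $C\setminus T$.
Applying~\eqref{eq:missed} to $P$ and $T$ proves the claim.

Otherwise, $S$ is almost fundable at $E+T$ and blocks $y$ at $E$.
If $T$ meets $B_E(S)$, then $S$ is a witness for $y$ at $E+T$.
If $B_E(S)$ is nonempty and misses $T$, then~\eqref{eq:missed} applies.
In the remaining case, $S$ is fundable at $E$.
Its saturation $S^*$ at $E$ is fundable and omits $y$.
If there is some $x\in T\setminus S^*$, then $x\in B_E(S^*+x)$, so $S^*+x$ is a witness for $y$ at $E+T$.
If $T\subseteq S^*$, saturate $S^*$ at $E+T$.
The result is fundable, contains $T$, and has at most $k<m$ members.
It is a witness for every candidate outside it.
\end{proof}

\subsection{Selection with a Short Control}\label{sec:controls}

For $f\in C\cup\{\bot\}$, the \emph{scan with forced candidate $f$} starts from $\varnothing$ and goes through $C$ in order.
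It adds $c$ if $c=f$ or if the current set does not block $c$, and it stops early if the set reaches size $k$.

\begin{lemma}\label{lem:align}
Let $D$ consist of $n-2$ ballots, let $T,R$ be ballots, and put $\calA_T=D+T+C$ and $\calA_R=D+R+C$.
There are $f_T,f_R\in C\cup\{\bot\}$ such that the scan at $\calA_T$ with $f_T$ and the scan at $\calA_R$ with $f_R$ return the same set $Q$.
This set has deficit at most one at both profiles.
If $|Q|<k$, it is a certificate at both.
\end{lemma}
\begin{proof}
Run a joint scan that adds a candidate whenever it is unblocked at one or both of the two profiles, stopping at size $k$.
Let $Q$ be the result.
Define $\alpha_T(S)=1$ if $T$ meets $B_D(S)$ and $\alpha_T(S)=0$ otherwise, and define $\alpha_R$ likewise.
By Lemma~\ref{lem:basic}(ii) and~(iii), these functions are nondecreasing in $S$, and
\begin{equation}\label{eq:alpha}
d_{\calA_T}(S)=\max\{0,\ d_D(S)-\alpha_T(S)-1\}.
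\end{equation}
The same formula holds for $R$.

We claim that the current set $S$ of the joint scan always satisfies
\begin{equation}\label{eq:invariant}
d_D(S)\le1+\alpha_T(S)+\alpha_R(S).
\end{equation}
This is true for $\varnothing$.
Suppose that it holds for $S$ and that $c$ is added.
By symmetry, we may assume that $c$ is unblocked at $\calA_T$.
Then
\[
d_D(S+c)-\alpha_T(S+c)-1\le d_{\calA_T}(S+c)=d_{\calA_T}(S)\le\alpha_R(S)\le\alpha_R(S+c),
\]
which proves the claim.

By~\eqref{eq:alpha} and~\eqref{eq:invariant}, we have $d_{\calA_T}(Q)\le1$.
Adding a candidate that is blocked at $\calA_T$ raises this deficit, so it happens at most once.
Let $f_T$ be that candidate, or $\bot$ if there is none.
Every rejected candidate is blocked at both profiles, so the scan at $\calA_T$ with $f_T$ repeats the joint scan.
The same argument gives $f_R$.
Finally, if $|Q|<k$, every candidate outside $Q$ was rejected and remains blocked at both profiles.
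A set of deficit at most one is almost fundable, so $Q$ is a certificate.
\end{proof}

Put
\[
L=\min\{m,\lceil12\log_2m\rceil\},\qquad C_0=\{c_1,\ldots,c_L\}.
\]
The unknown voter's approvals in $C_0$ will determine which of the following procedures is run.

\begin{definition}\label{def:controls}
The set $\Sigma$ of \emph{controls} has two kinds of elements.
Each control $s$ determines a committee $G(\calA,s)$.
\begin{enumerate}
\item[(i)] A \emph{scan control} is a pair $(f,Y)$ with $f\in C\cup\{\bot\}$, $Y\subseteq C$, and $|Y|\le4$.
Let $Q$ be the result of the scan with $f$.
If $|Q\sd Y|\le k$, extend $Q\sd Y$ to a committee $W$ by adding the first missing candidates.
The control \emph{succeeds}, with output $W$, if $W$ contains a certificate that equals $Q$ or has size at least $k-2$.
\item[(ii)] An \emph{exclusion control} is a candidate $x$.
Search for a witness for $x$ among the sets $S$ that satisfy $|(S\sd A_i)\setminus C_0|\le4$ for some voter $i$.
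If there is one, the control \emph{succeeds}, and its output is the committee that Lemma~\ref{lem:extend} computes from the lexicographically first such witness.
\end{enumerate}
If $s$ does not succeed, $G(\calA,s)$ is the default committee.
\end{definition}

The committee $G(\calA,s)$ is always admissible and does not depend on the order of the ballots.
A scan control tests $O(m^2)$ possible certificates.
An exclusion control tests at most $n2^L(m+1)^4$ sets, and $2^L\le2m^{12}$.
Hence, $G$ is computable in polynomial time.

We next replace the full ballot of the unknown voter by a nearly arbitrary one.

\begin{lemma}\label{lem:chain}
Let $E$ consist of $n-1$ ballots.
\begin{enumerate}
\item[(i)] If $S$ is almost fundable at $E+C$, there is a candidate $b$ such that, for every ballot $U\ni b$, the set $S$ is almost fundable at $E+U$ and blocks there every candidate that it blocks at $E+C$.
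\item[(ii)] If a scan control $s$ succeeds at $E+C$ with output $W$, there is a set $X$ of at most two candidates such that $G(E+U,s)=W$ for every $U\supseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any chain $S_1\subseteq\cdots\subseteq S_r$.
Choose $b$ in the first nonempty set $B_E(S_j)$, or arbitrarily if all these sets are empty.
By Lemma~\ref{lem:basic}(ii), every $U\ni b$ meets each nonempty $B_E(S_j)$.
Lemma~\ref{lem:basic}(iii) then gives $d_{E+U}(S_j)=d_{E+C}(S_j)$ for all $j$.
Since $d_{E+U}\ge d_{E+C}$ on all sets, every candidate blocked by $S_j$ at $E+C$ is blocked by $S_j$ at $E+U$.

For (i), use the chain $P\subseteq S$, where $P$ is fundable at $E+C$ and $|S\setminus P|\le1$.
For (ii), use the chain of sets visited by the scan at $E+C$.
This gives one candidate whose approval preserves every decision of the scan.
Part (i) gives a second candidate whose approval preserves the certificate.
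\end{proof}

Scan controls can make the report strictly worse than truth, except when one of the outcomes already has an extreme utility.

\begin{lemma}\label{lem:pair}
In the setting of Lemma~\ref{lem:align}, there are scan controls that succeed at $\calA_T$ and $\calA_R$, with respective outputs $W$ and $V$, such that
\[
u_T(W)>u_T(V),\qquad\text{or}\qquad T\subseteq W,\qquad\text{or}\qquad C\setminus T\subseteq V.
\]
\end{lemma}
\begin{proof}
Take $Q,f_T,f_R$ from Lemma~\ref{lem:align}.

First, suppose that $|Q|<k$, so that $Q$ is a certificate at both profiles.
Extend $Q$ to a set $P$ of size $k-1$ by adding the first missing candidates.
Choose $x,y\notin P$, with $x\in T$ if possible and $y\notin T$ if possible.
The controls $(f_T,\{x\})$ and $(f_R,\{y\})$ succeed with outputs $W=P+x$ and $V=P+y$.
If $x\notin T$, then $T\subseteq W$.
If $y\in T$, then $C\setminus T\subseteq V$.
Otherwise, $u_T(W)=u_T(V)+1$.

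Now suppose that $|Q|=k$.
We have $d_{D+R}(Q)\le d_{\calA_R}(Q)+1\le2$.
By Lemma~\ref{lem:basic}(i), deleting at most two members makes $Q$ fundable at $D+R$.
Saturate the resulting set at $D+R$, and call the result $P$.
Then $|P\cap Q|\ge k-2$.
Also, $|P|\le k-1$, because $P$ is fundable with $n-1$ ballots.

Extend $P$ to a committee $V$, using candidates outside $T$ as long as any remain.
Then
\begin{equation}\label{eq:V}
u_T(V)=u_T(P)\qquad\text{or}\qquad C\setminus T\subseteq V.
\end{equation}
Choose $y\in V\setminus P$.
At $D+R$, the set $P+y$ is almost fundable and blocks every other candidate, and $y\in B_{D+R}(P+y)$.
By Lemma~\ref{lem:basic}(iv), it is a certificate at $\calA_R$.

For the truthful side, observe that $P$ is fundable at $D+C$, since $R\subseteq C$.
Put $S=P$ if $T\subseteq P$, and otherwise put $S=P+x$ for some $x\in T\setminus P$.
In the second case, every $B\subseteq S$ containing $x$ is supported by at least $q(|B|-1)$ voters of $D+C$ and by the ballot $T$.
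In both cases, $S$ is therefore almost fundable at $\calA_T$ with deficit at most $q-1$.
Its saturation $S^*$ at $\calA_T$ is a certificate with the same deficit, so
\[
q|S^*|\le n+q-1<q(k+1).
\]
Thus, $S^*$ extends to a committee $W$, and
\begin{equation}\label{eq:W}
u_T(W)>u_T(P)\qquad\text{or}\qquad T\subseteq W.
\end{equation}

Both $W$ and $V$ share at least $k-2$ members with $Q$, and both certificates contain $P$.
Hence, $(f_T,Q\sd W)$ and $(f_R,Q\sd V)$ are scan controls that succeed with outputs $W$ and $V$.
Combining~\eqref{eq:V} and~\eqref{eq:W} finishes the proof.
\end{proof}

Exclusion controls handle the two extreme cases.
The result is a loss that persists on a large set of unknown ballots.

\begin{proposition}\label{prop:loss}
Let $m\ge64$, let $D$ consist of $n-2$ ballots, and let $T,R$ be ballots.
Suppose that, for some ballot $U^*$, there are committees $W^*$ admissible at $D+T+U^*$ and $V^*$ admissible at $D+R+U^*$ with $u_T(V^*)>u_T(W^*)$.
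Then there are controls $s,s'$, a ballot $U_0$, and a set $I\subseteq C_0$ of size $L-4$ such that
\[
u_T\bigl(G(D+T+U,s)\bigr)>u_T\bigl(G(D+R+U,s')\bigr)
\qquad\text{whenever }U\sd U_0\subseteq I.
\]
\end{proposition}
\begin{proof}
Every committee has utility between $k-|C\setminus T|$ and $|T|$.
The assumed gain thus shows that $W^*$ omits a member of $T$ and that $V^*$ omits a member of $C\setminus T$.
By Lemma~\ref{lem:full}, these candidates are avoidable at $\calA_T$ and $\calA_R$, respectively.
Lemma~\ref{lem:transfer} with $E=D+C$ now gives a candidate $x\in T$ avoidable at $\calA_R$ and a candidate $y\notin T$ avoidable at $\calA_T$.

Take the scan controls and the committees $W,V$ from Lemma~\ref{lem:pair}.
Let $X_W,X_V$ be the corresponding sets from Lemma~\ref{lem:chain}(ii).
We choose $s,s'$ and two sets $S,X$ by the first case that applies.
\begin{enumerate}
\item[(a)] If $u_T(W)>u_T(V)$, let $s,s'$ be the two scan controls, and put $S=\varnothing$ and $X=X_W\cup X_V$.
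\item[(b)] If $T\subseteq W$, let $s$ be the scan control for $W$ and let $s'$ be the exclusion control $x$.
Let $S$ be a witness for $x$ at $\calA_R$, take $b$ from Lemma~\ref{lem:chain}(i) with $E=D+R$, and put $X=X_W+b$.
\item[(c)] If $C\setminus T\subseteq V$, let $s$ be the exclusion control $y$ and let $s'$ be the scan control for $V$.
Let $S$ be a witness for $y$ at $\calA_T$, take $b$ from Lemma~\ref{lem:chain}(i) with $E=D+T$, and put $X=X_V+b$.
\end{enumerate}
In each case, $|X|\le4$.
Put $U_0=S\cup X$, and choose $I\subseteq C_0\setminus X$ of size $L-4$.

If $U\sd U_0\subseteq I$, then $U\supseteq X$ and $(S\sd U)\setminus C_0\subseteq X$.
The chosen scan controls therefore keep their outputs.
In cases (b) and (c), the set $S$ remains a witness and is among the sets searched, so the exclusion control succeeds.
In case (a), the outputs are $W$ and $V$.
In case (b), the truthful output contains $T$ and the other output omits $x\in T$.
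In case (c), the output under $R$ contains $C\setminus T$ and the truthful output omits $y\notin T$.
Each case gives the required strict inequality.
\end{proof}

\subsection{The Mechanism}\label{sec:mechanism}

Let
\[
Z(\calA)=A_1\sd\cdots\sd A_n
\]
be the set of candidates with an odd number of approvals.
Replacing $T$ by $R$ changes this set by $T\sd R$.
We need a function of $Z(\calA)$ whose values before and after such a change can be prescribed together.
It is constructed in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:hash}
For $m\ge64$, there is a function $h:2^C\to\Sigma$, computable in time polynomial in $m$, with the following property.
For every nonempty $\Delta\subseteq C$, every $Z_0\subseteq C$, every $I\subseteq C_0$ of size $L-4$, and all $s,s'\in\Sigma$, some $Z\subseteq C$ satisfies
\[
Z\sd Z_0\subseteq I,\qquad h(Z)=s,\qquad h(Z\sd\Delta)=s'.
\]
\end{lemma}

The mechanism is
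\[
\mu(\calA)=G\bigl(\calA,\,h(Z(\calA))\bigr).
\]

\begin{theorem}\label{thm:main}
For every $n\ge1$, $m\ge64$, and $2\le k<m$, the mechanism $\mu$ satisfies JR and
\[
\rd(\mu)\ge n-1.
\]
It is anonymous, selects exactly $k$ candidates, and runs in time polynomial in $n$ and $m$.
If $k$ divides $n$, it satisfies PJR+.
\end{theorem}
\begin{proof}
Every output is an admissible committee, so Lemma~\ref{lem:jr} gives the representation guarantees.
Anonymity and the running time follow from the remarks after Definition~\ref{def:controls} and from Lemma~\ref{lem:hash}.

The bound on the degree is trivial for $n=1$.
Let $n\ge2$, and suppose that a voter with true ballot $T$ has a safe and profitable report $R$ while knowing at most $n-2$ ballots.
Revealing further ballots from a profitable completion preserves both properties.
We may thus assume that she knows exactly $n-2$ ballots, which form $D$.

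The two outcomes at a profitable completion are admissible, so Proposition~\ref{prop:loss} provides $s,s',U_0$, and $I$.
Apply Lemma~\ref{lem:hash} with $\Delta=T\sd R$ and $Z_0=Z(D+T+U_0)$ to obtain $Z$, and put $U=U_0\sd Z\sd Z_0$.
Then
\[
U\sd U_0\subseteq I,\qquad Z(D+T+U)=Z,\qquad Z(D+R+U)=Z\sd\Delta.
\]
At the completion $U$, the mechanism therefore uses $s$ under truth and $s'$ under the report.
By Proposition~\ref{prop:loss}, the report gives strictly lower utility, which contradicts safety.
\end{proof}

\begin{corollary}\label{cor:optimal}
Let $m\ge64$ and $2\le k<m$.
The largest RAT-Degree of a JR mechanism is $n$ if a strategyproof JR mechanism exists, and $n-1$ otherwise.
If $k$ divides $n$, it equals $n-1$ and is attained by an anonymous polynomial-time mechanism that satisfies PJR+.
\end{corollary}
\begin{proof}
Degree $n$ is equivalent to strategyproofness, and Theorem~\ref{thm:main} gives the lower bound.
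When $k$ divides $n$, strategyproofness is excluded by Theorem~\ref{thm:AT}(i) and Proposition~\ref{prop:two}.
\end{proof}

\begin{corollary}\label{cor:all}
There is an anonymous JR mechanism that runs in time polynomial in $n$ and $m$ and has RAT-Degree at least $n-5$ for all $n$, $m$, and $k$.
\end{corollary}
\begin{proof}
Use approval voting if $k\in\{1,m\}$.
Otherwise, use $\mu$ if $m\ge64$, and the mechanism of Theorem~\ref{thm:AT}(ii) with $m_0=63$ if $m<64$.
\end{proof}

\section{Future Work}

We do not know whether RAT-Degree $n-1$ is always attainable with fewer than $64$ candidates.
The threshold comes only from Lemma~\ref{lem:hash}, and we have not optimized it.
For very small $m$, there are fewer ballots than pairs of controls, so a different method is needed.

When $k\ge3$ does not divide $n$, Corollary~\ref{cor:optimal} reduces the optimal degree to the existence of a strategyproof JR mechanism, which we do not decide here.
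It would also be interesting to obtain degree $n-1$ with PJR+ for all $n$, or with Extended Justified Representation.

Finally, our mechanism is designed to establish what JR permits.
Its running time has a large exponent, and we claim neither efficiency nor monotonicity for it.
The cost of these properties in RAT-Degree remains to be determined.

\appendix
\section{Polynomial-Time Selection of the Control}\label{app:hash}

We define $h$ by a table indexed by the subsets of $C_0$.
A random table works with positive probability, and the table is small enough to be found deterministically.

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
For $m\ge64$, the number of controls is
\[
\sigma=m+(m+1)\sum_{j=0}^4\binom mj
=\frac{m^5-m^4+9m^3+25m^2+62m+24}{24}\le\frac{m^5}{24}.
\]
We also have $2^L\ge m^{11}/4$.
If $L<m$, this follows from $2^L\ge m^{12}$.
If $L=m$, it holds with equality at $m=64$, and $2^m/m^{11}$ is increasing from there on.

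Give each $J\subseteq C_0$ a label $\lambda(J)\in C\times\Sigma\times\Sigma$.
If $\lambda(Z\cap C_0)=(c,s_0,s_1)$, set $h(Z)=s_1$ when $c\in Z$ and $h(Z)=s_0$ otherwise.
Call a label \emph{$s$-constant} if $s_0=s_1=s$.
A \emph{face} is the family of all subsets of $C_0$ that have a prescribed intersection with four given members of $C_0$.
There are $16\binom L4\le m^4$ faces, each of size $2^{L-4}$.
We require the following for every face $F$ and all $s,s'\in\Sigma$.
\begin{enumerate}
\item[(H1)] For each nonempty $\delta\subseteq C_0$, there is $J\in F$ such that $\lambda(J)$ is $s$-constant and $\lambda(J\sd\delta)$ is $s'$-constant.
\item[(H2)] For each $c\in C\setminus C_0$, there is $J\in F$ with $\lambda(J)=(c,s,s')$.
\end{enumerate}

These requirements imply the property in the lemma.
Let $F$ be the face that agrees with $Z_0$ on $C_0\setminus I$.
We take $Z=(Z_0\setminus C_0)\cup J$ for a suitable $J\in F$.
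If $\Delta$ meets $C_0$, obtain $J$ from (H1) with $\delta=\Delta\cap C_0$.
Otherwise, choose $c\in\Delta$.
The sets $Z$ and $Z\sd\Delta$ then use the same label and differ on $c$.
By (H2), we can choose $J$ with label $(c,s,s')$ if $c\notin Z_0$, and with label $(c,s',s)$ if $c\in Z_0$.

Draw the labels independently as follows.
With probability $3/4$, use $(c_1,s,s)$ for a uniformly random $s\in\Sigma$.
With probability $1/4$, use a uniformly random element of $C\times\Sigma\times\Sigma$.

Consider one instance of (H1).
The pairs $\{J,J\sd\delta\}$ partition the subsets of $C_0$, and at least $2^{L-5}$ of them meet $F$.
Designate one member $J\in F$ of each such pair, and say that the instance fails if no designated $J$ works.
The designated sets work independently, each with probability at least $(3/(4\sigma))^2$.
The failure probability is thus at most
\[
\exp\left(-\frac{9\cdot2^{L-5}}{16\sigma^2}\right)
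\le\exp\left(-\frac{81\cdot2^L}{8m^{10}}\right)
\le\exp\left(-\frac{81m}{32}\right)<\exp(-2m).
\]
Instances of (H2) exist only when $L<m$, in which case $2^L\ge m^{12}$.
Each of them fails with probability at most
\[
\exp\left(-\frac{2^{L-4}}{4m\sigma^2}\right)\le\exp(-9m).
\]
The total number of instances is at most $m^4\sigma^2(2^L+m)\le2^mm^{14}<\exp(2m)$, where we used $14\ln m\le m$.
Hence, the expected number of failures is less than one.

Now apply the method of conditional expectations~\cite{AS08}.
Fix the labels one at a time, always taking the first value that does not increase the conditional expected number of failures.
At the end, no instance fails.
Since $2^L\le2m^{12}$, the numbers of labels, label values, and instances are polynomial in $m$.
Each conditional failure probability is a product of at most $2^L$ explicit rational numbers with $O(\log m)$ bits, so it can be computed exactly in polynomial time.
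The resulting table depends only on $m$, and evaluating $h$ takes one lookup.
\end{proof}

\end{document}
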